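\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\diag}{diag}
\newcommand{\es}{\slashed{e}}
\newcommand{\Es}{\slashed{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Gs}{\Gamma_{\!*}}

\begin{document}

\begin{center}
{\bf\LARGE The Propagating Fermion of Unconventional Supersymmetry from AdS$_4$ Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known embeddings of the Alvarez--Valenzuela--Zanelli (AVZ) model in AdS$_4$ supergravity force its Dirac field to be a Killing spinor, and so miss the only local degree of freedom of the model. We remove this restriction by placing the boundary at an arbitrary finite distance and requiring only the bosonic ${\rm OSp}(2|4)$ curvatures to vanish on it. The Dirac equation then follows from the $D=4$ Rarita--Schwinger equation, and the dreibein equation from the Einstein equation. Conversely, every analytic AVZ solution with non-zero, totally antisymmetric torsion extends, near the boundary, to a unique gauge-fixed solution of $\mathcal N=2$ supergravity, to all orders in the fermions. At linear order we give the bulk gravitino in closed form for an arbitrary Dirac wave. It has finite positive norm, reproduces the AVZ Dirac action off shell, and carries a non-zero holographic supercurrent.
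\end{abstract}

\section{Introduction}

The gauge/gravity correspondence suggests looking for three-dimensional fermionic models on the boundary of AdS$_4$ supergravity. A natural candidate is the model of Alvarez, Valenzuela and Zanelli \cite{AVZ}, which has been applied to graphene. It is an ${\rm OSp}(2|2)$ Chern--Simons theory whose fermionic connection is built from a dreibein and a spin-$1/2$ field,
\begin{equation}\label{ansatz}
\psi_A=\gamma_i\,e^i\,\chi_A\,,\qquad A=1,2\,.
\end{equation}
The field $\chi$ obeys a massive Dirac equation and is the only propagating field of the model \cite{AVZ,GPZ}.

Andrianopoli, Cerchiai, D'Auria and Trigiante \cite{ACDT} related this model to $\mathcal N=2$ AdS$_4$ supergravity by requiring all ${\rm OSp}(2|4)$ curvatures to vanish at radial infinity. The construction was extended to ${\rm OSp}(p|2)\times{\rm OSp}(q|2)$ in \cite{Next} and is reviewed in \cite{review}. In these works the vanishing of the gravitino curvature gives
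\begin{equation}\label{killing}
\nabla_i\chi=\frac m3\,\gamma_i\chi\,,
\end{equation}
see Sect.~3 of \cite{ACDT} and eq.~(3.21) of \cite{Next}. Equation (\ref{killing}) implies the Dirac equation but is much stronger. Its solutions are determined by their value at one point, so it admits no waves. The holographic analysis of \cite{Ward} leaves the correspondence with the AVZ model open. As far as we know, the propagating fermion has therefore had no four-dimensional counterpart.

In this paper we provide one. We impose no condition on the gravitino curvature, and we put the boundary $\Sigma$ at finite distance. The results are the following.
\begin{itemize}
\item The $D=4$ equations on $\Sigma$ yield exactly the AVZ equations, with the Dirac equation in place of (\ref{killing}). Every analytic AVZ solution with non-zero, totally antisymmetric torsion arises from a bulk solution defined near $\Sigma$. Both statements hold to all orders in the fermions (Theorem~\ref{main}).
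\item At linear order the bulk field is explicit and global for every smooth Dirac wave, and it is a physical mode of the $D=4$ theory (Theorem~\ref{mode}). This part extends to all $(p,q)$.
\item The finite distance is needed. If the same data are prescribed at radial infinity, the linearized bulk equation brings back (\ref{killing}) (Proposition~\ref{nogo}).
\end{itemize}

Several ingredients come from earlier work. AdS boundaries at finite distance were studied in \cite{KR}, and their five-dimensional supersymmetric version in \cite{BB}. In five-dimensional brane worlds the radion \cite{radion} is known to have a fermionic partner that comes from the radial component of the gravitino \cite{radino}, and our linear mode is an analogue of it. Boundary terms of the MacDowell--Mansouri action were analysed in \cite{AD} and related to super Chern--Simons theories in \cite{ES}. Our existence proof uses the standard splitting into constraints and evolution equations, applied to Grassmann-valued supergravity in \cite{CB}.

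The paper is organized as follows. Sect.~\ref{s2} presents the $D=4$ theory and the boundary conditions. Sect.~\ref{s3}, the central part, proves the correspondence with the AVZ model. Sect.~\ref{s4} describes the propagating fermion in the bulk, and Sect.~\ref{s5} contains our conclusions. The Appendices collect the conventions, the derivation of the field equations and the proof of an extension lemma.

\section{$\mathcal N=2$ AdS$_4$ supergravity with a boundary at finite distance}\label{s2}

\subsection{Preliminaries}

We set the AdS$_4$ radius to one, use real Majorana spinors in mostly plus signature, and omit wedge symbols. Fields take values in a finite-dimensional Grassmann algebra. Further conventions are in Appendix~\ref{appA}.

The fields form an $\mathfrak{osp}(2|4)$ connection
\begin{equation}
\mathbb A=\begin{pmatrix}\Omega&\Psi_B\\ \bar\Psi_A&a_{AB}\end{pmatrix},\qquad
\Omega=\tfrac14\omega^{ab}\Gamma_{ab}+v\,,\qquad v=\tfrac12V^a\Gamma_a\,,
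\end{equation}
where $a_{AB}=a\,\epsilon_{AB}$ is the graviphoton. The blocks of $\mathbb F=d\mathbb A+\mathbb A\mathbb A$ are
\begin{equation}
\begin{gathered}
\bR=d\Omega+\Omega\Omega+\Psi_A\bar\Psi_A\,,\qquad
\rho_A=d\Psi_A+\Omega\Psi_A+a_{AB}\Psi_B\,,\\
F_{AB}=F\epsilon_{AB}=da_{AB}+\bar\Psi_A\Psi_B\,.
\end{gathered}
\end{equation}
Subscripts ${\rm e}$ and ${\rm o}$ denote the parts of a matrix that are even and odd in the $\Gamma_a$. Thus $\bR_{\rm e}$ is the AdS curvature and $\bR_{\rm o}$ is the supertorsion.

The complete Lagrangian of gauged $\mathcal N=2$ supergravity \cite{FD}, four-fermion terms included, can be written in MacDowell--Mansouri form \cite{MM}, see eq.~(3.20) of \cite{AD}. Up to an overall factor it is
\begin{equation}\label{L}
\mathcal L=\tr(\Gs\bR_{\rm e}\bR_{\rm e})-2\bar\rho_A\Gs\rho_A+2F\,{*F}\,,\qquad \Gs=\Gamma_0\Gamma_1\Gamma_2\Gamma_3\,.
\end{equation}
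Its field equations, derived in Appendix~\ref{appA}, are $\bR_{\rm o}=0$ and
\begin{align}
v\bR_{\rm e}+\bR_{\rm e}v+(\Psi_A\bar\rho_A+\rho_A\bar\Psi_A)_{\rm o}&=O(F^2)\,,\label{Ein}\\
2v\rho_A&=(F_{AB}+\Gs\,{*F_{AB}})\Psi_B\,,\label{RS}\\
d\,{*F_{AB}}+\bar\Psi_A\Gs\rho_B-\bar\Psi_B\Gs\rho_A&=0\,.\label{Max}
\end{align}
Here $O(F^2)$ is the Maxwell stress tensor, which is algebraic and quadratic in $F$. The fermionic term of (\ref{Ein}) vanishes if and only if $\bar\Psi_A\Gs\Gamma_a\rho_A=0$ for all $a$. We shall also need the odd part of the Bianchi identity for $\bR$,
\begin{equation}\label{Bia}
v\bR_{\rm e}-\bR_{\rm e}v+(\Psi_A\bar\rho_A-\rho_A\bar\Psi_A)_{\rm o}=0\,.
\end{equation}

\subsection{Boundary conditions}

Split $a=(i,3)$ and choose the basis
\begin{equation}
\Gamma_i=\begin{pmatrix}\gamma_i&0\\0&-\gamma_i\end{pmatrix},\quad
\Gamma_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
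P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \Gs=P\Gamma_3\,.
\end{equation}
For a two-component spinor $\xi$ we write $\hat\xi=(\xi,0)^T$. We also set $\Es=E^i\gamma_i$, $\bE=E^i\Gamma_i$, $\bV=V^i\Gamma_i$ and
\begin{equation}
g(y)=e^{y\Gamma_3/2}\,,\qquad \Gamma_i\,g=g^{-1}\Gamma_i\,,\qquad P\,g=g^{-1}P\,.
\end{equation}
If $w_\pm$ are flat $\mathfrak{sl}(2,\mathbb R)$ connections in three dimensions and $\Es=w_+-w_-$ is a dreibein, then
\begin{equation}\label{vac}
\Omega=g^{-1}\diag(w_+,w_-)\,g+g^{-1}dg
\end{equation}
describes AdS$_4$ sliced by AdS$_3$, with $V^i=\cosh y\,E^i$ and $V^3=dy$. The boundary of \cite{ACDT} is at $y=+\infty$.

We take instead the region $y\le y_*$, with $y_*\in\mathbb R$ arbitrary. Let $\Sigma$ be its boundary $y=y_*$, and let $|_\Sigma$ denote the pull-back. In formulas on $\Sigma$, $g$ means $g(y_*)$. We impose three conditions.
\begin{itemize}
\item[(B1)] The boundary connection reduces to $\mathfrak{osp}(2|2)\oplus\mathfrak{sl}(2,\mathbb R)$:
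\[
\Omega|_\Sigma=g^{-1}\diag(w_+,w_-)\,g\,,\qquad \Psi_A|_\Sigma=g^{-1}\hat\psi_A\,,
\]
where $\Es=w_+-w_-$ is a dreibein and $w_\pm$ are otherwise arbitrary.
\item[(B2)] The gravitino has the form (\ref{ansatz}), with a prescribed normal component on $\Sigma$:
\[
\psi_A=\Es\chi_A\,,\qquad \Psi_{A3}=-\nu\sech y_*\;\Gamma_3\,g\,\hat\chi_A\,,\qquad \nu\in\mathbb R\setminus\{-1\}\,.
\]
\item[(B3)] $\bR|_\Sigma=0$, and all components of $F$ vanish on $\Sigma$.
\end{itemize}
For the dreibein equation we shall consider one further condition.
\begin{itemize}
\item[(B4)] The components of $\bR$ along $V^3$ also vanish on $\Sigma$.
\end{itemize}
No condition is placed on $\rho_A$.

Geometrically, (B1) says that $V^3|_\Sigma=0$ and $\omega^{i3}|_\Sigma=\tanh y_*\,V^i$, so $\Sigma$ is umbilic. The value of $\Psi_{A3}$ is a gauge choice, since it is shifted by supersymmetry parameters that vanish on $\Sigma$. The value $\nu=0$ is the radial gauge, and $\nu=3$ is the condition $\Gamma^a\Psi_{Aa}=0$ used in \cite{ACDT}.

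\subsection{The curvatures in $D=3$ form}

Condition (B1) gives
\begin{equation}\label{pull}
\bR|_\Sigma=g^{-1}\diag(R_+,R_-)\,g\,,\quad \rho_A|_\Sigma=g^{-1}\hat\varrho_A\,,\quad F_{AB}|_\Sigma=da_{AB}+\bar\psi_A\psi_B\,,
\end{equation}
where
\begin{equation}
\begin{gathered}
R_+=dw_++w_+w_++\psi_A\bar\psi_A\,,\qquad R_-=dw_-+w_-w_-\,,\\
\varrho_A=d\psi_A+w_+\psi_A+a_{AB}\psi_B\,.
\end{gathered}
\end{equation}
The forms $R_+$, $\varrho_A$ and $F_{AB}|_\Sigma$ are the blocks of the curvature $\mathbb F_+$ of the $\mathfrak{osp}(2|2)$ connection $\mathbb A_+=(w_+,\psi_A,a)$. The pull-back of the supertorsion is proportional to $R_+-R_-$.

\section{Comparison with the AVZ model}\label{s3}

\subsection{The three-dimensional equations}

The AVZ Lagrangian is $\mathcal L_{\rm CS}[\mathbb A_+]=\Str(\mathbb A_+d\mathbb A_++\frac23\mathbb A_+^3)$, with $w_+=w$ and $\psi_A=\es\chi_A$. Put $n=\bar\chi_A\chi_A$. Then $\bar\psi_A=-\bar\chi_A\es$ and $\psi_A\bar\psi_A=\frac n2\es\es$. Varying $w$, $a$, $\chi$ and $e$ gives, in this order,
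\begin{align}
dw+ww+\tfrac n2\,\es\es&=0\,,\label{Aw}\\
da_{AB}+\bar\psi_A\psi_B&=0\,,\label{Aa}\\
\es\,\varrho_A&=0\,,\label{Achi}\\
\bar\chi_A\gamma_i\,\varrho_A&=0\,.\label{Ae}
\end{align}
The last equation is the vanishing of the stress tensor. It is omitted when the dreibein is a fixed background.

Let $D$ be the covariant derivative built from $w$ and $a$. As in \cite{AVZ,GPZ,ACDT}, we consider solutions whose torsion is totally antisymmetric:
\begin{equation}\label{tor}
D\es=\tau\,\es\es\,,\qquad \tau\ \text{invertible}.
\end{equation}
This selects a sector of the model, and the boundary conditions will select the same sector. The action is invariant under the Weyl rescaling $e\to Me$, $\chi\to\chi/M$. We define the spinor 1-form
\begin{equation}\label{zeta}
\zeta_A=D\chi_A-\tau\,\es\chi_A\,.
\end{equation}

We shall often use the fact that $\xi\mapsto\es\xi$ is injective on spinor 1-forms, and hence a bijection onto spinor 2-forms. Indeed, $\gamma_i\xi_j=\gamma_j\xi_i$ gives $\gamma_i^{-1}\xi_i=-\gamma_j^{-1}\xi_j$ for $i\neq j$ (no sum), which in three dimensions forces $\xi=0$. The same holds with $\Gamma_i$ in place of $\gamma_i$.

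\begin{lemma}\label{lem3}
Assume (\ref{Aw}) and (\ref{tor}).
\begin{itemize}
\item[(a)] $\tau$ and $n$ are constant, $\varrho_A=-\es\zeta_A$, and $\bar\chi_A\zeta_A=0$.
\item[(b)] Equation (\ref{Achi}) is equivalent to $\gamma^i\zeta_{Ai}=0$, that is, to the Dirac equation
\begin{equation}\label{Dirac}
\gamma^i(\nabla_i\chi_A+a_{AB\,i}\,\chi_B)=\tfrac32\,\tau\,\chi_A\,,
\end{equation}
where $\nabla$ is the Levi-Civita derivative of $e$.
\item[(c)] Given (\ref{Achi}), equation (\ref{Ae}) is equivalent to $\chi_A^\alpha\zeta_A^\beta=0$ for all spinor indices $\alpha,\beta$, with a sum over $A$.
\item[(d)] The connection $w-\es$ is flat if and only if $\tau=1-n/2$. Exactly one constant Weyl rescaling achieves this.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (\ref{tor}), $D(\es\es)=0$. By (\ref{Aw}), $D^2\es=[dw+ww,\es]=0$, so $d\tau=0$. The Bianchi identity applied to (\ref{Aw}) gives $dn=0$. Next, $\varrho_A=(D\es)\chi_A-\es D\chi_A=-\es\zeta_A$. Finally $0=dn=2\bar\chi_AD\chi_A=2\bar\chi_A\zeta_A$, because $\bar\chi_A\gamma_i\chi_A=0$.

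(b) One has $\es\es\zeta=2\gamma^i\zeta_i\,e^0e^1e^2$. By (\ref{tor}), $w$ is the Levi-Civita connection plus $\frac\tau2\es$.

(c) If $\gamma^j\zeta_j=0$ then $\epsilon_{ijk}\gamma^j\zeta^k=\zeta_i$, so $\varrho=\frac12\epsilon_{ijk}\zeta^ke^ie^j$. Hence (\ref{Ae}) reads $\bar\chi_A\gamma_i\zeta_A=0$. Together with $\bar\chi_A\zeta_A=0$, this is the vanishing of all components of $\chi_A^\alpha\zeta_A^\beta$.

(d) The curvature of $w-\es$ is $(1-\tau-n/2)\es\es$. A constant rescaling sends $\tau\to\tau/M$ and $n\to n/M^2$, so we need $M^2-\tau M-n/2=0$. Since $n$ is nilpotent, the only invertible root is $M=\frac\tau2\big(1+\sqrt{1+2n/\tau^2}\,\big)$.
\end{proof}

For $\tau=1$ one finds $M=1+n/2-n^2/4$. This is the factor that relates the two dreibeins of \cite{ACDT}.

The solutions reached in \cite{ACDT,Next} are those with $\zeta_A=0$. Many others exist, also for the full non-linear system. Take $w$ flat and $\tau=1$, and let $u_1,u_2$ be any two real commuting solutions of $\gamma^i\nabla_iu=\frac32u$. With Grassmann generators $\theta_1,\theta_2$, put
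\begin{equation}\label{example}
\chi_1=\theta_1u_1\,,\qquad \chi_2=\theta_2u_2\,.
\end{equation}
Every ${\rm O}(2)$-singlet bilinear vanishes, so (\ref{Aw}) and (\ref{Ae}) hold. The 2-form $\bar\psi_1\psi_2$ is closed by the Dirac equation, so (\ref{Aa}) is solved locally by some $a\propto\theta_1\theta_2$. Then $a\chi_A=0$, and (\ref{Achi}) holds too. This is an exact solution containing an arbitrary Dirac wave together with its ${\rm U}(1)$ field.

\subsection{The correspondence}

\begin{theorem}\label{main}
Fix $y_*\in\mathbb R$ and $\nu\neq-1$.
\begin{itemize}
\item[(i)] Let a solution of $\mathcal N=2$ supergravity obey (B1)--(B3). Then $e=E$, $w=w_+$, $a$ and $\chi$ solve (\ref{Aw})--(\ref{Achi}), and (\ref{tor}) holds with $\tau=1-n/2$.
\item[(ii)] Such a solution obeys (B4) if and only if the dreibein equation (\ref{Ae}) holds.
\item[(iii)] Conversely, take any analytic solution of (\ref{Aw})--(\ref{Achi}) and (\ref{tor}) on $\Sigma$. After the rescaling of Lemma~\ref{lem3}(d), it is the boundary value of an analytic supergravity solution that obeys (B1)--(B3) and is defined in a neighbourhood of $\Sigma$. This analytic solution is unique in the gauge (\ref{gauge}).
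\end{itemize}
\end{theorem}

Thus (B1)--(B3) reproduce the AVZ model on a background dreibein, and (B1)--(B4) reproduce the model in which the dreibein is varied.

\begin{proof}
(i) By (\ref{pull}), the conditions $R_+=0$ and $F|_\Sigma=0$ are (\ref{Aw}) and (\ref{Aa}). Since $w_-=w-\Es$, the condition $R_-=0$ then reads $D\Es=(1-n/2)\Es\Es$.

The right-hand side of (\ref{RS}) vanishes on $\Sigma$. There we have $2v=\bV+V^3\Gamma_3$ and $\bV=\cosh y_*\,\bE$. Write $\rho_A=g^{-1}\hat\varrho_A+V^3\beta_A$ with $\beta_A$ tangential. The tangential and normal parts of (\ref{RS}) are
\begin{equation}\label{split}
\cosh y_*\;g\,\bE\hat\varrho_A=0\,,\qquad \bV\beta_A=\Gamma_3\,g^{-1}\hat\varrho_A\,.
\end{equation}
The first equation is (\ref{Achi}).

(ii) Since $\hat\varrho_A=-\bE\hat\zeta_A$, the second equation in (\ref{split}) has the unique solution $\beta_A=\sech y_*\,\Gamma_3g\hat\zeta_A$. On $\Sigma$ we therefore have
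\begin{equation}\label{onSigma}
\begin{aligned}
\bar\Psi_A&=\bar{\hat\psi}_A\,g+\nu\sech y_*\;V^3\,\bar{\hat\chi}_A\,g^{-1}\Gamma_3\,,\\
\rho_A&=g^{-1}\hat\varrho_A+\sech y_*\;V^3\,\Gamma_3\,g\,\hat\zeta_A\,.
\end{aligned}
\end{equation}
To evaluate bilinears, note that an off-diagonal matrix gives zero between two hatted spinors, and that $g^{\pm2}=\cosh y_*\pm\sinh y_*\,\Gamma_3$. The matrix $\Gs\Gamma_i$ is off-diagonal and commutes with $g$, while $\Gs\Gamma_3=P$. The pull-backs are thus
\begin{equation}\label{bil}
\begin{gathered}
\bar\Psi_A\Gs\Gamma_i\rho_A|_\Sigma=0\,,\qquad
\bar\Psi_A\Gs\Gamma_3\rho_A|_\Sigma=\cosh y_*\,\bar\psi_A\varrho_A\,,\\
\bar\Psi_A\Gs\rho_B|_\Sigma=-\sinh y_*\,\bar\psi_A\varrho_B\,.
\end{gathered}
\end{equation}
For the part along $V^3$ we use $\Gamma_3\Gs\Gamma_i=\Gs\Gamma_i\Gamma_3=-P\Gamma_i=-\diag(\gamma_i,\gamma_i)$, which commutes with $g$. This gives
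\begin{equation}
\bar\Psi_A\Gs\Gamma_i\rho_A=V^3\big(\bar\psi_A\gamma_i\zeta_A-\nu\,\bar\chi_A\gamma_i\varrho_A\big)\,.
\end{equation}
By Lemma~\ref{lem3}(a),
\[
\bar\psi_A\gamma_i\zeta_A=-2E_i\,\bar\chi_A\zeta_A+\bar\chi_A\gamma_i\Es\zeta_A=-\bar\chi_A\gamma_i\varrho_A\,.
\]
Hence, on $\Sigma$,
\begin{equation}\label{key}
\bar\Psi_A\Gs\Gamma_i\rho_A=-(\nu+1)\,V^3\,\bar\chi_A\gamma_i\varrho_A\,.
\end{equation}
If (B4) holds, the Einstein equation (\ref{Ein}) makes the left-hand side vanish, and (\ref{Ae}) follows.

Conversely, assume (\ref{Ae}). On $\Sigma$, $\Psi_A$ is linear in $\chi_A$ and $\rho_A$ is linear in $\zeta_A$, with even coefficients that do not depend on $A$. Lemma~\ref{lem3}(c) then gives $\Psi_A\bar\rho_A=\rho_A\bar\Psi_A=0$. Adding (\ref{Ein}) and (\ref{Bia}), we obtain $v\bR_{\rm e}=0$. By (B3), $\bR_{\rm e}=V^3B$ for a tangential matrix-valued 1-form $B$. So $\bV B=0$, and $B=0$ by injectivity applied to each column.

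(iii) Rescale so that $\tau=1-n/2$, and put $w_+=w$, $w_-=w-\es$. Define the boundary fields by (B1) and (B2), and prescribe $F_{3i}=0$ on $\Sigma$. By (\ref{Aw}), (\ref{Aa}) and Lemma~\ref{lem3}(d), we have $\bR|_\Sigma=0$ and $F|_\Sigma=0$. In particular the pulled-back supertorsion vanishes.

By Lemma~\ref{ext} of Appendix~\ref{appB}, it remains to check the pull-backs of (\ref{Ein})--(\ref{Max}). That of (\ref{RS}) is the first equation in (\ref{split}), which holds by (\ref{Achi}). Those of (\ref{Ein}) and (\ref{Max}) reduce to the vanishing of the bilinears (\ref{bil}). These vanish because $\bar\psi_A\varrho_B=-\bar\chi_A\es\varrho_B=0$. Lemma~\ref{ext} now gives existence and uniqueness.
\end{proof}

The Dirac equation is therefore the supersymmetry constraint of the $D=4$ theory on $\Sigma$. In the induced metric, and restoring the AdS$_4$ radius $\ell$, the mass is $3\tau/(2\ell\cosh y_*)$.

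If $\zeta_A\ne0$, then $\rho_A\neq0$ and the bulk connection is not flat. If $\zeta_A=0$, the solution with $\nu=0$ is (\ref{vac}) together with $\Psi_A=g(y)^{-1}\hat\psi_A(x)$ and $a=a(x)$. It is a gauge transform of a flat connection, so it is exact for all $y$, as in brane-world reductions \cite{LP}. For $y\to+\infty$ its components tangent to the slices behave as in \cite{ACDT}.

\subsection{The boundary term of the action}

The AVZ action also appears in the variation of (\ref{L}). The boundary term of that variation is (Appendix~\ref{appA})
\begin{equation}
\Theta=2\tr(\delta\Omega\,\Gs\bR_{\rm e})-4\,\delta\bar\Psi_A\Gs\rho_A+4\,\delta a\,{*F}\,.
\end{equation}
Consider variations that preserve (B1), around a configuration with vanishing supertorsion. Then $R_+=R_-$, so $\bR_{\rm e}|_\Sigma=\diag(R_+,R_-)$ commutes with $g$. We use $g\Gs g^{-1}=\cosh y_*\,\Gs-\sinh y_*\,P$ and $\delta\mathcal L_{\rm CS}[\mathbb A_+]=2\Str(\delta\mathbb A_+\mathbb F_+)$. Up to exact forms, the result is
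\begin{equation}\label{Theta}
\Theta|_\Sigma=-\sinh y_*\;\delta\big(\mathcal L_{\rm CS}[\mathbb A_+]-\mathcal L_{\rm CS}[w_-]\big)+4\,\delta a\,({*F}+\sinh y_*\,F)\,.
\end{equation}
The first bracket is the Ach\'ucarro--Townsend Lagrangian \cite{AT}. When $\psi_A=\es\chi_A$, its first term is the AVZ Lagrangian.

Let $y_*\neq0$, and vary $w_\pm$, $a$, $e$ and $\chi$ independently. Then (\ref{Theta}) vanishes precisely when (\ref{Aw}), (\ref{Achi}), (\ref{Ae}) and ${*F}|_\Sigma=0$ hold. The remaining equation (\ref{Aa}) is the condition $F|_\Sigma=0$, which we take over from \cite{AD,ACDT}. In particular, the solutions that obey (B1)--(B4) make $\Theta|_\Sigma$ vanish without any added boundary term.

\section{The Dirac fermion seen from $D=4$}\label{s4}

We now work to first order in the fermions around the vacuum (\ref{vac}), so that $\tau=1$ and $a=0$. The gravitino equation is $v\rho_A=0$, and $\rho_A$ is gauge invariant. We drop the index $A$. Let $D_\pm=\nabla\pm\frac12\Es$ be the flat derivatives of $w_\pm$. Then
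\begin{equation}\label{Dpm}
\zeta=D_-\chi\,,\qquad D_+\chi=\zeta+\Es\chi\,,\qquad D_\pm\Es=\pm\Es\Es\,.
\end{equation}
Writing $\Psi=g^{-1}\Phi$, we have $\rho=g^{-1}\mathcal D\Phi$ with $\mathcal D=\diag(D_+,D_-)+dy\,\partial_y$.

\subsection{The bulk mode}

\begin{theorem}\label{mode}
For any smooth spinor $\chi(x)$ define, in the whole region $y\le y_*$,
\begin{equation}\label{sol}
\Psi=\frac{\cosh y_*}{\cosh^2y}\,\big(\bV-V^3\Gamma_3\big)\,g(y)\,\hat\chi\,.
\end{equation}
This field obeys (B1) and (B2) with $\nu=1$, and has the following properties.
\begin{itemize}
\item[(i)] Its curvature is
\begin{equation}\label{rhosol}
\rho=-\frac{\cosh y_*}{\cosh^2y}\,\big(\bV-V^3\Gamma_3\big)\,g(y)\,\hat\zeta\,.
\end{equation}
It solves $v\rho=0$ if and only if $\gamma^i\nabla_i\chi=\frac32\chi$.
\item[(ii)] Off shell, and up to an exact form on $\Sigma$, the quadratic part of (\ref{L}) integrates to the fermionic term of the AVZ Lagrangian:
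\begin{equation}
\int_{-\infty}^{y_*}\mathcal L^{(2)}=\big(2\sinh y_*+4\cosh^2y_*\,\arctan e^{y_*}\big)\,\bar\psi\varrho\,.
\end{equation}
The coefficient is positive for every $y_*$.
\item[(iii)] Its Rarita--Schwinger norm is $4\cosh^2y_*\,\arctan e^{y_*}$ times the Dirac norm of $\chi$.
\item[(iv)] In radial gauge, near the conformal boundary $y=-\infty$,
\begin{equation}\label{FG}
\Psi=-2\cosh y_*\;e^{3y/2}\,(\zeta,-\zeta)^T+O(e^{5y/2})\,.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $f=\cosh y_*/\cosh y$, $h=f/\cosh y$ and $W=\bV-V^3\Gamma_3$. Since $V^3=dy$, eq.~(\ref{sol}) is equivalent to
\begin{equation}
\Phi=\big(f\Es\chi+f'dy\,\chi\,,\ -f\,dy\,\chi\big)^T\,.
\end{equation}
Conditions (B1) and (B2) follow on setting $y=y_*$.

(i) By (\ref{Dpm}), $\mathcal D\Phi=(-f\Es\zeta-f'dy\,\zeta,\ f\,dy\,\zeta)^T$. Multiplying by $g^{-1}$ gives (\ref{rhosol}). Since $\bV V^3\Gamma_3=V^3\Gamma_3\bV$, we have $2vW=\bV\bV$. Therefore
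\[
2v\rho=-\cosh y_*\;g\,(\Es\Es\zeta,0)^T\,,
\]
which vanishes exactly when $\gamma^i\zeta_i=0$.

(ii) On the vacuum, only $-2\bar\rho\Gs\rho$ is quadratic in $\Psi$. We have $\bar\rho=-h\,\bar{\hat\zeta}g^{-1}W$ and $WW=\bV\bV-2V^3\Gamma_3\bV$. The term $\bV\bV$ contributes a tangential 4-form and drops out. Since $P\bV$ commutes with $g$,
\[
\mathcal L^{(2)}=4h^2\cosh y\;dy\,\bar\zeta\Es\zeta=4\cosh^2y_*\,\sech^3y\;dy\,\bar\zeta\Es\zeta\,.
\]
From $D_-\zeta=0$ and (\ref{Dpm}), $\bar\zeta\Es\zeta=\bar\chi\Es\Es\zeta+d(\bar\chi\Es\zeta)$, and $\bar\chi\Es\Es\zeta=\bar\psi\varrho$. Integrating the positive function $\sech^3y$ gives the result.

(iii) Take a spacelike surface in $\Sigma$ with normal $E^0$, and extend it along $y$. For a commuting wave function, the Rarita--Schwinger norm density is $\sum_m|\Psi_m|^2-|\Gamma^m\Psi_m|^2$, with $m=1,2,3$. The sign is the one for which ordinary gamma-traceless gravitini have positive norm.

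Put $\xi=hg\hat\chi$. Then $\Psi_1=\Gamma_1\xi$, $\Psi_2=\Gamma_2\xi$ and $\Psi_3=-\Gamma_3\xi$. The density is
\[
(3-1)|\xi|^2=2h^2\cosh y\,|\chi|^2\,.
\]
We integrate it with the measure $\cosh^2y\,dy$ and use $\int_{-\infty}^{y_*}\sech y\,dy=2\arctan e^{y_*}$.

(iv) Let $k=-2\cosh y_*\arctan e^y$, so that $k'=-f$. Then
\[
\Phi-\mathcal D(f\chi,k\chi)^T=-(f\zeta,k\zeta)^T\,,
\]
which has no $dy$ component. As $y\to-\infty$, we have $f=2\cosh y_*\,e^y+O(e^{3y})$ and $f+k=O(e^{3y})$. Multiplying by $g^{-1}$ gives (\ref{FG}). The gauge parameter $g^{-1}(f\chi,k\chi)^T$ is $O(e^{3y/2})$, so it does not affect the data at infinity.
\end{proof}

We add three comments.
\begin{itemize}
\item In the holographic dictionary \cite{AC,Ward}, the coefficient of $e^{|y|/2}$ in $\Psi$ is the source and that of $e^{-3|y|/2}$ is the supercurrent $J_i$. So (\ref{FG}) has no source, and
\begin{equation}
J_i\ \propto\ \zeta_i=\nabla_i\chi-\tfrac12\gamma_i\chi\,.
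\end{equation}
The Dirac equation is the Ward identity $\gamma^iJ_i=0$. The Killing spinors of \cite{ACDT} are exactly the configurations with $J_i=0$.
\item If $\chi_A=\theta u_A$ with a single Grassmann generator $\theta$, all bilinears vanish. Then (\ref{sol}) is an exact solution of the full theory that obeys (B1)--(B4), for arbitrary smooth Dirac waves $u_A$.
\item Exchanging the two blocks and sending $E\to-E$ turns (\ref{sol}) into a solution with $\Phi|_\Sigma$ in the lower block and mass $-3/2$. Around an AdS$_4$ vacuum with $\mathcal N=p+q$ supersymmetries, each of the $\mathcal N$ massless gravitini obeys $v\rho=0$ at linear order. Taking $p$ modes of the first kind and $q$ of the second gives arbitrary Dirac waves in both sectors of the ${\rm OSp}(p|2)\times{\rm OSp}(q|2)$ models of \cite{Next}.
\end{itemize}

\subsection{Why the boundary must be at finite distance}

One may ask whether it would be enough to drop the condition on $\rho$ while keeping the boundary at infinity. Condition (B2) reads $g\Psi_3=-\nu(\Gamma_3+\tanh y_*)\hat\chi$, so (B1) and (B2) have a formal limit as $y_*\to+\infty$. This limit admits no waves.

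\begin{proposition}\label{nogo}
Let $\Psi=g^{-1}(\Phi_\parallel+dy\,\Phi_y)$ solve $v\rho=0$ on the vacuum. Suppose that, as $y\to+\infty$,
\[
\Phi_\parallel\to\bE\hat\chi\,,\qquad \Phi_y\to-\nu(\Gamma_3+1)\hat\chi\,,
\]
together with their first tangential derivatives. Then $\zeta=0$. If $\nu\neq0$, then also $\chi=0$.
\end{proposition}

\begin{proof}
Let $\mathcal D_\parallel=\diag(D_+,D_-)$. The $dy$ part of $v\rho=0$ is
\[
\bE\,(\partial_y\Phi_\parallel-\mathcal D_\parallel\Phi_y)=(\Gamma_3-\tanh y)\,\mathcal D_\parallel\Phi_\parallel\,.
\]
Since multiplication by $\bE$ is injective, $\partial_y\Phi_\parallel$ has a limit. This limit is zero because $\Phi_\parallel$ converges. Using (\ref{Dpm}), the limit of the equation is
\[
(\nu-1)(1-\Gamma_3)\bE\hat\zeta+\nu\,\bE\bE\hat\chi=0\,.
\]
The lower block gives $(\nu-1)\Es\zeta=0$, and the upper block then gives $\nu\,\Es\Es\chi=0$. If $\nu=0$, the first equation implies $\zeta=0$. Otherwise the second implies $\chi=0$.
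\end{proof}

\section{Conclusions and outlook}\label{s5}

We have shown that the AVZ model, with its propagating fermion, is the boundary theory of $\mathcal N=2$ AdS$_4$ supergravity under the conditions (B1)--(B4). The spin-$3/2$ part $\zeta_i$ of $\nabla_i\chi$, which earlier embeddings had to set to zero, is the curvature of the bulk gravitino. At linear order it is also the holographic supercurrent. The proposal of \cite{ACDT} that $\chi$ originates in the radial component of the gravitino is realized by (\ref{sol}) as a mode of finite positive norm.

The results have definite limits. The non-linear extension is proved for analytic data and in a neighbourhood of $\Sigma$, and we make no claim about its global regularity. It concerns $\mathcal N=2$ and non-zero, totally antisymmetric torsion. For $\mathcal N>2$ we have treated only the linear theory, since beyond it the bulk matter fields have to be included.

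A fermion of mass $3/2$ on unit AdS$_3$ has conformal dimension $5/2$. This suggests identifying $\chi$ with the fermionic partner of the displacement operator \cite{DMS} of a dual boundary superconformal theory. Testing this identification beyond the quadratic action is an open problem.

\appendix

\section{Conventions and field equations}\label{appA}

We take $\eta=\diag(-,+,+,+)$, $\gamma_0=i\sigma_2$, $\gamma_1=\sigma_1$ and $\gamma_2=\sigma_3$. Then $\gamma_i\gamma_j=\eta_{ij}+\epsilon_{ijk}\gamma^k$ with $\epsilon_{012}=1$.

Conjugate spinors are $\bar\chi=\chi^Tc$ and $\bar\Psi=\Psi^TC$, with $c=\gamma_0$ and $C=\diag(c,-c)$. The matrices $C\Gamma_a$ and $C\Gamma_{ab}$ are symmetric, while $C$, $C\Gs$ and $C\Gs\Gamma_a$ are antisymmetric. In particular $\overline{\Gamma_a\xi}=-\bar\xi\Gamma_a$, $\overline{g\xi}=\bar\xi g^{-1}$ and $\chi_A\bar\chi_A=-n/2$.

Coordinate differentials commute with the Grassmann generators. Complex conjugation does not reverse the order of products, so no factors of $i$ appear. The orientation is fixed by ${*(vv)}=\Gs vv$. With this choice, the bosonic part of (\ref{L}) is $-(R+6-F_{ab}F^{ab})\,{\rm vol}$ plus the Euler density.

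To derive the field equations, define
\begin{equation}
Q\mathbb F=\begin{pmatrix}\Gs\bR_{\rm e}&\Gs\rho_B\\ \bar\rho_A\Gs&{*F_{AB}}\end{pmatrix},\qquad \mathbb DX=dX+\mathbb AX-X\mathbb A\,.
\end{equation}
Then $\mathcal L=\Str(\mathbb F\,Q\mathbb F)$ and
\begin{equation}
\delta\mathcal L=2\Str(\delta\mathbb A\;\mathbb DQ\mathbb F)+d\Theta+2F\,(\delta *)F\,,\qquad \Theta=2\Str(\delta\mathbb A\;Q\mathbb F)\,.
\end{equation}
We eliminate $d\bR_{\rm e}$ and $d\rho$ by means of $\mathbb D\mathbb F=0$. The blocks of $\mathbb DQ\mathbb F$ become
\begin{align*}
\text{upper left, even:}\quad&-\Gs\,[v,\bR_{\rm o}]\,,\\
\text{upper left, odd:}\quad&-\Gs\big(v\bR_{\rm e}+\bR_{\rm e}v+(\Psi_A\bar\rho_A+\rho_A\bar\Psi_A)_{\rm o}\big)\,,\\
\text{upper right:}\quad&-\Gs\big(2v\rho_A-(F_{AB}+\Gs\,{*F_{AB}})\Psi_B-\bR_{\rm o}\Psi_A\big)\,,\\
\text{lower right:}\quad&d\,{*F_{AB}}+\bar\Psi_A\Gs\rho_B-\bar\Psi_B\Gs\rho_A\,.
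\end{align*}
For an invertible vierbein, the first line gives $\bR_{\rm o}=0$. The others give (\ref{Ein})--(\ref{Max}), and the variation of the Hodge operator supplies the $O(F^2)$ term.

\section{Proof of the extension lemma}\label{appB}

Extend $\Psi_{A3}$ analytically off $\Sigma$, for instance by replacing $y_*$ with $y$ in (B2). We use the gauge
\begin{equation}\label{gauge}
V^3=dy\,,\quad V^i=S^i{}_j\,V^j|_\Sigma\,,\quad S_{ij}=S_{ji}\,,\quad a_y=0\,,\quad \Psi_{Ay}\ \text{prescribed}.
\end{equation}

\begin{lemma}\label{ext}
Let the pull-backs of $\Omega$, $\Psi_A$, $a$ and the components $F_{3i}$ be given analytic fields on $\Sigma$. Suppose that $V^3|_\Sigma=0$, that $V^i|_\Sigma$ is a dreibein, and that $\bR_{\rm o}|_\Sigma=0$. Suppose also that the pull-backs of (\ref{Ein})--(\ref{Max}), which involve only these data, hold. Then, in the gauge (\ref{gauge}), there is a unique analytic solution of all the field equations near $\Sigma$ with these data.
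\end{lemma}

\begin{proof}
Solve $\bR_{\rm o}=0$ for $\omega$. The result is the Levi-Civita connection plus gravitino bilinears without derivatives. Let $\mathcal E_a^m$, $\mathcal S^m$ and $\mathcal M^m$, with $m=(\mu,y)$, be the Euler--Lagrange expressions of $V^a_m$, $\Psi_m$ and $a_m$. Put $\mathcal E_{ab}=\mathcal E_a^mV_{bm}$. The components $\mathcal C=(\mathcal E_a^y,\mathcal S^y,\mathcal M^y)$ are the pull-backs of the field equations to the surfaces of constant $y$.

\emph{Initial data.} On $\Sigma$ we have $S=1$, and $\Psi_\mu$ and $a_\mu$ are given. The equation $\bR_{\rm o}|_\Sigma=0$ determines $\omega^{ij}|_\Sigma$ and the antisymmetric part of the tensor $\omega^{i3}|_\Sigma$, so these agree with the data. The symmetric part of $\omega^{i3}|_\Sigma$ equals $\partial_yS$ plus known bilinears, and so fixes $\partial_yS$. In the same way, $F_{3i}$ fixes $\partial_ya_\mu$. With these choices, $\mathcal C=0$ on $\Sigma$ by hypothesis.

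\emph{Evolution.} Consider the equations $\mathcal S^\mu=0$, $\mathcal M^\mu=0$ and $\mathcal E_{(ij)}=0$.
\begin{itemize}
\item The first contains only first derivatives of the fields. In it, $\partial_y\Psi_\mu$ appears through $\bV\,\partial_y\Psi_\mu\,dx^\mu$. Multiplication by $\bV$ is bijective, so we can solve for $\partial_y\Psi_\mu$.
\item In the second, the only second $y$-derivative is $\partial_y^2a_\mu$, and its coefficient is the inverse tangential metric.
\item In the third, second $y$-derivatives come only from the Einstein tensor. They appear through $\partial_yK_{ij}-\eta_{ij}\partial_yK^l{}_l$, where $K$ is the symmetric part of $\partial_yS\,S^{-1}$. Near $S=1$ we can therefore solve for $\partial_y^2S$.
\end{itemize}
The last two equations contain at most first derivatives of $\Psi$, and we eliminate $\partial_y\Psi_\mu$ from them using the first. Expanding in a basis of the Grassmann algebra gives a finite real analytic system in Kovalevskaya form, of second order in $S$ and $a$ and of first order in $\Psi$. By the Cauchy--Kovalevskaya theorem it has a unique analytic solution near each point of $\Sigma$. By uniqueness, these local solutions glue.

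\emph{Constraints.} Local Lorentz invariance expresses $\mathcal E_{[ab]}$ linearly and algebraically in terms of $\mathcal S^m$. On the solution just found, every Euler--Lagrange expression is therefore a linear algebraic combination of the components of $\mathcal C$.

The action is also invariant, up to boundary terms, under ${\rm U}(1)$, local supersymmetry \cite{FD,AD} and diffeomorphisms. We combine a diffeomorphism $\xi$ with the ${\rm U}(1)$ and supersymmetry transformations of parameters $-\iota_\xi a$ and $-\iota_\xi\Psi$. The variations then take the form
\[
\delta a=d\lambda+\dots\,,\qquad \delta\Psi=d\epsilon+\dots\,,\qquad \delta V^a=d\xi^a+\dots\,,
\]
where $\xi^a=\iota_\xi V^a$ and the dots contain no derivatives of the parameters. The corresponding Noether identities state that $\partial_m\mathcal M^m$, $\partial_m\mathcal S^m$ and $\partial_m\mathcal E_a^m$ are linear algebraic combinations of the Euler--Lagrange expressions. Hence
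\begin{equation}
\partial_y\mathcal C=N^\mu\partial_\mu\mathcal C+N\,\mathcal C\,,
\end{equation}
with analytic matrices $N^\mu$ and $N$. Since $\mathcal C=0$ on $\Sigma$, all its $y$-derivatives vanish there. Being analytic, $\mathcal C$ vanishes near $\Sigma$, and all the field equations hold.
\end{proof}

\end{document}
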